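\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\LS}{\mathrm{LS}}

\title{A Classification of Triprojective APN Functions in Large Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beierle, Carlet, Leander and Perrin proved that the function $C_u\colon(x,y,z)\mapsto(x^3+uy^2z,y^3+uxz^2,z^3+ux^2y)$ on $(\F_{2^m})^3$ has differential uniformity at most $8$ and linearity at most $8^{1+\lfloor m/2\rfloor}$ when $u$ is not a 7-th power. We show that the first bound is attained for every such $u$ and every $m\geq 9$, and we extend both bounds to all Gold exponents $2^k+1$. We then consider all functions on $(\F_{2^m})^3$ whose coordinates are linear combinations of the nine monomials $x_a^{2^k}x_b$. We prove that, for $m$ larger than an absolute constant and for every $k$ coprime to $m$, the only APN functions of this shape are, up to linear equivalence, the Gold functions and the functions of G\"olo\u{g}lu and K\"olsch. The proof rests on a point count that is uniform in $k$.
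\end{abstract}

\section{Introduction}
Almost perfect nonlinear (APN) functions offer the best possible resistance to differential attacks, and few APN permutations are known. Two quadratic ones were found in dimension 9 by a computer search~\cite{BL}. Beierle, Carlet, Leander and Perrin~\cite{BCLP} identified them with the case $m=3$, $k=1$ of
\[C_{u,k}\colon(\F_{2^m})^3\to(\F_{2^m})^3,\quad (x,y,z)\mapsto\big(x^{2^k+1}+uy^{2^k}z,\ y^{2^k+1}+uz^{2^k}x,\ z^{2^k+1}+ux^{2^k}y\big).\]
For $C_u=C_{u,1}$, with $u$ not a 7-th power (which forces $3\mid m$), they bounded the differential uniformity by $8$ and the linearity by $8^{1+\lfloor m/2\rfloor}$. Later work has gone in two directions.
\begin{enumerate}
\item Bartoli and Timpanella~\cite{BT} proved that $C_u$ is not APN for $m>20$. Bartoli, Pal, St\u{a}nic\u{a} and Toccotelli~\cite{BPST} proved that, for $u\neq0$ and odd $m\geq23$, it is not a permutation.
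\item Li and Kaleyski~\cite{LK} placed the two permutations in infinite families of APN functions, which were extended by Bartoli and St\u{a}nic\u{a}~\cite{BS} and unified by G\"olo\u{g}lu and K\"olsch~\cite{GK}. Ma, Liu and Huang~\cite{MLH} wrote the family of~\cite{GK} as a cross product $x\times\phi(x)$ and determined its CCZ-classes.
\end{enumerate}
All these functions, and the Gold functions on $\F_{2^{3m}}$, have coordinates that are linear combinations of the monomials $x_a^{2^k}x_b$. We call a function of this shape \emph{triprojective} (it is called semiquadratic in~\cite{GK}). In two variables, G\"olo\u{g}lu~\cite{Gol} determined all APN functions of the analogous shape. In three variables, the works above treat particular subfamilies of this 27-parameter class.

\subsection{Our Contribution and Results}
In the first part, we prove that every triprojective function has differential uniformity either at most $8$ or at least $2^m$, and we give a similar alternative for the linearity. This extends both bounds of~\cite{BCLP} to $C_{u,k}$ for every $k$ coprime to $m$ (Theorem~\ref{thm:bounds}). We also show that the differential uniformity of $C_u$ equals $8$ for all $m\geq9$ (Theorem~\ref{thm:eight}), which was known only for $m\leq18$.

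The second part contains our main result (Theorem~\ref{thm:main}). There is an absolute constant $m_0$ such that, for $m\geq m_0$ and all $k$, every triprojective APN function is linearly equivalent to a Gold function or to a G\"olo\u{g}lu--K\"olsch function. The same holds in the explicit range $m\geq 9k+18$. In particular, the linearity bound for $C_{u,k}$ is attained for all large odd $m$.

As in~\cite{BT}, we disprove the APN property by finding points on a variety. However, the degree of the natural variety grows like a power of $2^k$, so the Lang--Weil bound helps only if $m$ is large compared with $k$ (see~\cite{HHYZ} for general estimates in that regime). We therefore pick a short relation $jk\equiv i \pmod m$ and count the fixed points of a $j$-th root of the Frobenius map on a variety of dimension $2j$. Square roots of Frobenius are used in this way for Suzuki and Ree groups, see e.g.~\cite[Section 2]{LST}. For large $j$ we gain extra cancellation by splitting a correspondence into a constant part and a part of lower weight, in the spirit of Tao's algebraic regularity lemma~\cite{Tao}.

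\section{Preliminaries}
Throughout, $m\geq4$, $q=2^m$, $K=\F_q$, and $\sigma=2^k$ with $0<k<m$ and $\gcd(k,m)=1$. Exponents act entrywise on vectors and matrices, and $v\parallel v'$ means that $v,v'$ are linearly dependent. A \emph{cokernel vector} of a matrix is a nonzero vector orthogonal to its image.

A triprojective function is a map $F(x)=B(x^\sigma,x)$, where $B\colon K^3\times K^3\to K^3$ is $K$-bilinear. We extend $B$ to the algebraic closure $\Kb$ and put
\[N(y)=B(y,\cdot),\qquad M(x)=B(\cdot,x),\qquad P_N=\det N,\qquad P_M=\det M.\]
We write $A(w)$ for the matrix of the bilinear form $w\cdot B$. The differential uniformity $D(F)$ is the largest size, over $a\neq0$, of the kernel in $K^3$ of
\[L_a(x)=F(x+a)+F(x)+F(a)=N(a^\sigma)x+M(a)x^\sigma,\]
and $F$ is APN if $D(F)=2$. Comparing cardinalities shows:
\begin{itemize}
\item[$(*)$] If $F$ is APN and $a\neq0$, then $L_a$ maps no $K$-subspace into a $K$-subspace of smaller dimension. In particular $F(a)\neq0$.
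\end{itemize}
The linear space of the component $\mathrm{Tr}(w\cdot F)$ is
$\LS(w)=\{x\in K^3\mid A(w)x=(A(w)^\top)^\sigma x^{\sigma^2}\}$,
and the linearity is $\Lin(F)=\max_{w\neq0}(q^3|\LS(w)|)^{1/2}$. For odd $m$, we have $\Lin(F)=2^{(3m+1)/2}$ if $F$ is APN and $\Lin(F)\geq2^{(3m+3)/2}$ otherwise, see~\cite{Car}. Two functions are \emph{$K$-equivalent} if they differ by $K$-linear bijections at the input and at the output.

In Section~\ref{sec:class} we use $\ell$-adic cohomology with compact supports, taken over $\Kb$, for a fixed odd prime $\ell$. For a variety $X$ over $K$, let $b(X)=\sum_n\dim H^n_c(X)$, and let $b_w(X)$ count the Frobenius eigenvalues on $H_c^*(X)$ of \emph{weight} $w$, i.e., of absolute value $q^{w/2}$. We need three results.
\begin{itemize}
\item[(E1)] If a sheaf $\mathcal F$ is mixed of weights $\leq w$, then $R^n\pi_!\mathcal F$ is mixed of weights $\leq w+n$~\cite[Th\'eor\`eme 3.3.1]{Del}. In particular, the weights of $H^n_c(X)$ are integers $\leq n$.
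\item[(E2)] If $X\subseteq\mathbb A^n$ is defined by $r$ equations of degree $\leq d$, then $b(X)\leq3(d+2)^{n+r}$~\cite[Theorem 12]{Katz}. By stratifying and adding variables for inverses, a locally closed subset of $(\PP^2)^n$ defined by $O(n)$ polynomial conditions of bounded degree has $b(X)\leq2^{O(n)}$.
\item[(E3)] Let $\Xi$ be an endomorphism of $(\PP^2)^n$ that permutes the factors and raises each to a power $2^e$ with $e\geq1$. If $X$ is locally closed and $\Xi(X)=X$, then the number of fixed points of $\Xi$ in $X(\Kb)$ is $\sum_n(-1)^n\mathrm{tr}(\Xi\mid H^n_c(X))$. This is~\cite[Theorem 1.2.2(c)]{Var} over $\F_2$, applied to the constant sheaf on $X$ extended by zero.
\end{itemize}

\section{The Differential Uniformity and the Linearity}
\subsection{Upper Bounds for all Gold Exponents}
\begin{lemma}\label{lem:alt}
Let $\theta$ be an automorphism of $K$ with fixed field $K_0$, let $M,N$ be $3\times3$ matrices over $K$, and let $U=\{x\in K^3\mid Mx^\theta=Nx\}$. Then $|U|\leq|K_0|^3$ or $|U|\geq q$. The first case holds if $N$ is invertible.
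\end{lemma}
\begin{proof}
Let $x_1,\dots,x_d\in U$ be a basis of the $K$-span of $U$. Then $\sum c_nx_n\in U$ if and only if $\sum(c_n^\theta+c_n)Nx_n=0$. If the $Nx_n$ are independent, this means that all $c_n$ lie in $K_0$. Otherwise, $U$ is the kernel of an additive map from $K^d$ to a space of dimension less than $d$.
\end{proof}

\begin{theorem}\label{thm:bounds}
Every triprojective function $F$ satisfies $D(F)\leq8$ or $D(F)\geq q$. It also satisfies $\Lin(F)\leq8^{1+\lfloor m/2\rfloor}$ or $\Lin(F)\geq q^2$. If $u$ is not a 7-th power in $K$, then both upper bounds hold for $C_{u,k}$. If $u$ is a 7-th power, then $D(C_{u,k})\geq q$.
\end{theorem}
\begin{proof}
The two alternatives are Lemma~\ref{lem:alt} with $\theta=\sigma$ and with $\theta=\sigma^2$. In the second case $|K_0|=2^{\gcd(2,m)}$.

The claim for $u=0$ is clear, so let $u\neq0$. We have $\gcd(\sigma^2+\sigma+1,q-1)=2^{\gcd(3,m)}-1$, and $7\nmid\sigma^2-1$ if $3\mid m$. Hence each of $u^{\sigma-1}$ and $u^{\sigma^2-1}$ is a $(\sigma^2+\sigma+1)$-th power exactly when $u$ is a 7-th power. Let $a=(\alpha,\beta,\gamma)\neq0$. By rotation symmetry, there are three cases.

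\paragraph{No zero coordinate.} The matrices $M(a)$, $N(a)$ and $A(a)$ all have determinant $(1+u^3)\alpha\beta\gamma$. If $u$ is not a 7-th power, then $u^3\neq1$, and Lemma~\ref{lem:alt} gives $|\ker L_a|\leq8$ and $|\LS(a)|\leq|K_0|^3$.

\paragraph{Only $\gamma$ is zero.} The equation $L_a(\alpha x,\beta y,z)=0$ reads
\[y=x^\sigma,\qquad\alpha^{\sigma+1}(x^\sigma+x)=u\beta^\sigma z,\qquad\beta^{\sigma+1}(x^\sigma+x)^\sigma=u\alpha z^\sigma.\]
It has $q$ solutions if $u^{\sigma-1}=(\alpha/\beta)^{\sigma^2+\sigma+1}$, and two otherwise. The space $\LS(a)$ is given by
\[\alpha^\sigma x^{\sigma^2}+\alpha x=(\beta u)^\sigma z^{\sigma^2},\qquad\beta^\sigma y^{\sigma^2}+\beta y=\alpha uz,\qquad(\alpha u)^\sigma y^{\sigma^2}=\beta ux.\]
Eliminating $x$ and $z$ leaves an equation $c_1y^{\sigma^4}+c_0y^{\sigma^2}=0$, in which $c_0=0$ only if $u^{\sigma^2-1}=(\beta/\alpha)^{\sigma^2+\sigma+1}$. So $|\LS(a)|\leq|K_0|$ if $u$ is not a 7-th power.

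\paragraph{Both $\beta$ and $\gamma$ are zero.} Both systems force $y=z=0$. Thus $|\ker L_a|=2$ and $|\LS(a)|\leq|K_0|$.
\end{proof}

\subsection{The Exact Differential Uniformity of $C_u$}
\begin{theorem}\label{thm:eight}
If $m\geq9$ and $u\in K$ is not a 7-th power, then $D(C_u)=8$.
\end{theorem}
\begin{proof}
The cases $m\in\{9,12,15,18\}$ were computed in~\cite[Section 4.1]{BCLP}, so let $m\geq21$. We use standard facts on function fields~\cite{Sti}. Put $v=u^3\neq1$. Choose $\beta\in K^*$ such that $\theta=(u\beta^{-7})^{1/2}$ satisfies $(1+v)\theta^2\neq v+\theta$. This is possible because $\theta$ takes $(q-1)/7$ values. Note that $\theta\neq1$.

Let $a=(s,\beta,1)$ for an indeterminate $s$. The system $M(a)X^2=N(a^2)X$ has eight solutions, which form an $\F_2$-space containing $a$. They generate a Galois extension $\mathcal E/K(s)$ of degree at most $24$, unramified outside $0$ and $\infty$. With $X=(x,\beta y,z)$ and $(f,g,h)=(u\beta^2,u\beta^{-3},u\beta)$, the system is
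\[sx^2+s^2x=f(y^2+z),\qquad y^2+y=g(sz^2+x),\qquad z^2+z=h(x^2+s^2y),\]
where $fgh=v$ and $g=\theta\sqrt h$.

\paragraph{The different.} Let $\epsilon=s$ at the place $0$. At $\infty$, let $\epsilon=1/s$ and multiply $a$ and $X$ by $\epsilon$. Normalize the valuation by $\nu(\epsilon)=1$. Modulo $\epsilon$, the system becomes $z=y^2$, $gx=y^2+y$, $(y^2+y)^2=0$, respectively $x^2+x=z^2=y=0$. In both cases there are two points, each of multiplicity two. So exactly four solutions are integral, and exactly one nonzero solution reduces to $0$. The decomposition group fixes this solution and $a$. It therefore acts freely on the four non-integral solutions and has order at most $4$.

The determinants of $M(a)$ and $N(a^2)$ have valuations $n$ and $2n$, where $n=1$ at $0$ and $n=2$ at $\infty$. Hence $-n\leq\nu(X)\leq2n$ for each solution $X\neq0$. If $X$ is not integral, then $\epsilon^nX$ is integral and differs from each of its other conjugates by a vector of valuation at most $3n$. By Hilbert's different formula, the different exponent is at most $9n$ times the ramification index.

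\paragraph{A place of degree one.} Work at $s=0$, let $(x,y,z)$ be a non-integral solution, and put $\zeta=z+\sqrt h\,x$. Modulo integral elements, the system gives
\[\zeta^2\equiv z,\qquad sx^2\equiv f(y^2+z),\qquad(1+v)y^2+y\equiv vz+\theta(\zeta+z).\]
If $x$ were integral, then $z$ and $y$ would be too. So $\nu(x)=\nu(z)=-\delta<0$, $\nu(\zeta)=-\delta/2$ and $\nu(y)\geq-\delta/2$. From $(1+v)sx^2/f\equiv y+(1+\theta)z+\theta\zeta$ we get $\delta=1$. The element $\omega=\sqrt{1+v}\,y+\sqrt{v+\theta}\,\zeta$ satisfies $\omega^2\equiv y+\theta\zeta$, so $\nu(\omega)\geq-1/4$. By the choice of $\beta$, the element $\zeta$ is a $K$-linear combination of $\omega$ and $y+\theta\zeta$. Thus $\nu(y+\theta\zeta)=-1/2$ and $\nu(\omega)=-1/4$. The ramification index is therefore $4$ and the residue degree is $1$. In particular, $K$ is the constant field of $\mathcal E$.

\medskip
By the Hurwitz formula, the genus $g_{\mathcal E}$ satisfies $2g_{\mathcal E}-2\leq24(-2+9+18)=600$. By the Hasse--Weil bound, $\mathcal E$ has at least $q+1-602\sqrt q>48$ places of degree one. One of them lies over some $s\in K^*$, and for this $s$ we have $|\ker L_a|=8$.
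\end{proof}

\section{Classifying the Triprojective APN Functions}\label{sec:class}
\begin{theorem}\label{thm:main}
There is an absolute constant $m_0$ with the following property. Let $m\geq\min(m_0,\,9k+18)$. A triprojective function $F$ is APN if and only if it is $K$-equivalent to
\begin{enumerate}
\item a Gold function $x\mapsto x^{2^{k'}+1}$ on $\F_{q^3}$, with $k'\equiv k\pmod m$ and $\gcd(k',3m)=1$, or
\item a function $x\mapsto x\times\phi(x)$, where $\phi(x)=Tx^\sigma$, $T\in\mathrm{GL}_3(K)$, has no invariant $K$-line.
\end{enumerate}
\end{theorem}

The functions of type 2 are, up to $K$-equivalence, those of G\"olo\u{g}lu and K\"olsch~\cite[Lemma 1 and Proposition 2]{MLH}, and they are APN by~\cite{GK}. So only necessity has to be proved. \emph{From now until the end of the proof, $F$ is assumed to be APN.} We call $B$ \emph{regular} if $P_M$ and $P_N$ are nonzero polynomials and $A(w)$ has rank at least $2$ for all $w\in\Kb^3\setminus\{0\}$. We first show that a non-regular $B$ gives type 1 or 2, and then that a regular $B$ leads to a contradiction.

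\subsection{Reduction to the Regular Case}
\begin{lemma}\label{lem:gold}
If $A(w)$ has rank at most $1$ for some $w\in\Kb^3\setminus\{0\}$, then $B$ is the multiplication of $\F_{q^3}$ composed with three $K$-linear bijections, and $F$ is of type 1.
\end{lemma}
\begin{proof}
Let $R\subseteq\PP^2(\Kb)$ be the set of such $w$. For $w\in R$ we have $w\cdot B(y,x)=\mu(y)\lambda(x)$ with linear forms $\mu,\lambda$. No $w\in R$ is $K$-rational: otherwise, for $a\neq0$ with $\mu(a^\sigma)=\lambda(a)=0$, the image of $L_a$ would lie in the plane $w^\perp$, contradicting $(*)$. As $R$ is Galois-stable, it spans a line or the plane.

\paragraph{$R$ spans a line.} This line is $K$-rational and $R$ is cut out by quadrics, so $R$ consists of two points that are conjugate over $\F_{q^2}$. For one of them, $w\cdot F(x)=\mu(x^\sigma)\lambda(x)$ with $K$-linear maps $\mu,\lambda\colon K^3\to\F_{q^2}$. The $q^2+1$ additive groups $\ker\lambda$ and $\{x\mid\mu(x^\sigma)=c\lambda(x)\}$, $c\in\F_{q^2}$, cover $K^3$. Since $1+(q^2+1)(q-1)<q^3$, one of them, say $U$, has more than $q$ elements. On $U$ the function $w\cdot F$ is additive. So for $a\in U\setminus\{0\}$, the map $L_a$ sends $U$ into $K^3\cap w^\perp$, which has $q$ elements. As $F$ is APN, $|U|=2q$ and all these maps are onto. This gives a perfect nonlinear function $\F_2^{m+1}\to\F_2^m$. But such a function $\F_2^n\to\F_2^m$ requires $n\geq2m$~\cite{Nyb}.

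\paragraph{$R$ spans the plane.} Choose a basis $w_1,w_2,w_3\in R$, with forms $\mu_n,\lambda_n$. If the $\lambda_n$ were dependent, the subspace $\{x\mid M(x)=0\}$, which is defined over $K$, would be nonzero, contradicting $(*)$. Likewise the $\mu_n$ are independent. So the rank of $A(\sum c_nw_n)$ is the number of nonzero $c_n$, and $R$ consists of three points, conjugate over $\F_{q^3}$. Hence $w_1,\mu_1,\lambda_1$ can be taken to be $K$-linear bijections $K^3\to\F_{q^3}$. This proves the claim on $B$, and $F$ is $K$-equivalent to $x\mapsto\sum_{n=0}^2c_nx^{2^{k+nm}+1}$ on $\F_{q^3}$. By~\cite{BCCL}, a polynomial $\sum_{n\geq1}c_nx^{2^n+1}$ is APN only if it is a multiple of a Gold APN monomial.
\end{proof}

\begin{lemma}\label{lem:rank}
Suppose that all $A(w)$, $w\in\Kb^3\setminus\{0\}$, have rank at least $2$.
\begin{enumerate}
\item[(a)] The matrix $N(y)$ has rank $\leq1$ for at most one $y\in\PP^2(\Kb)$, which is then $K$-rational. The same holds for $M$. There is no $a\in\PP^2(K)$ for which both $N(a^\sigma)$ and $M(a)$ have rank $\leq1$.
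\item[(b)] If $P_N=0$ or $P_M=0$, then both vanish and $F$ is of type 2.
\item[(c)] If $B(y,x)=0$ for some nonzero $x,y\in K^3$, then $N(z)$ has rank $2$ for some $z\in K^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If there were two such points, a vector $w$ orthogonal to both images would give $\mathrm{rank}\,A(w)\leq1$. Rationality follows from uniqueness. In the last situation both images would equal $KF(a)$, contradicting $(*)$.

(b) Let $P_N=0$; the other case is symmetric. By (a), the adjugate of $N(y)$ has generic rank one. So it factors as $f(y)\,p(y)w(y)^\top$, where $p$ and $w$ are vectors of coprime forms over $K$ and the three degrees add up to $2$. A constant $w$ would give $A(w)=0$, and a constant $p$ would give $F(p)=0$. Hence $p$ is a linear map of rank at least $2$, and $(y,z)\mapsto B(y,p(z))$ is alternating. If $p$ had a kernel, the values of this map would lie in a line, and some $A(w)$ would vanish on $K^3\times\mathrm{Im}\,p$ and have rank $\leq1$. So $p$ is invertible and $B(y,x)=L(p(y)\times x)$ for a linear map $L$. It is invertible because no $A(w)$ is zero. By $(*)$, the map $\phi(x)=p(x^\sigma)$ has no invariant line.

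(c) We may assume that $N(y)$ has rank one, with kernel $H$ and image $W$. Each $N(z)$ induces a map $H\to K^3/W$. If one of these maps is invertible, then $s\mapsto P_N(z+sy)$ is affine and non-constant, and its zero gives a matrix of rank $2$. Otherwise these maps form a linear space of singular $2\times2$ matrices, so they share a cokernel vector or a kernel vector. A common cokernel vector $w$ gives $\mathrm{rank}\,A(w)\leq1$. A common kernel vector $x$ gives $\mathrm{rank}\,M(x)\leq1$. Then $N(z)$ is singular for all $z\in\ker M(x)$, and (a) applies.
\end{proof}

From now on, $B$ is regular.

\subsection{Paths and a Root of the Frobenius Map}
For $n\in\mathbb Z$, let $B_n,M_n,N_n,A_n$ be obtained by applying $\sigma^n$ to the coefficients of $B$. Let $S=\{(y,x)\in\PP^2\times\PP^2\mid x\neq y\}$. A \emph{step at time $n$} leads from $(y,x)\in S$ to $(y',x')\in S$ if $M_n(y)$ and $N_n(y')$ are invertible and
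\begin{equation}\label{eq:step}
B_n(y',x)\parallel B_n(x',y).
\end{equation}
Then $x'=M_n(y)^{-1}N_n(y')x$, and this projective map sends $y$ to $y'$. A \emph{path} is a sequence of points $z_n=(y_n,x_n)$, indexed by an interval, such that $(z_n,z_{n+1})$ is a step at time $n$. A path is determined by its $y_n$ and any one $x_n$. So the paths with $s$ steps form a nonempty open subset of $(\PP^2)^{s+2}$, and restriction to a subinterval is dominant.

There is no $z=(y,x)\in S(K)$ such that $(z,z^\sigma)$ is a step at time $0$. Indeed, we would have $B(y^\sigma,x)=\lambda B(x^\sigma,y)$ with $\lambda\in K^*$. Choosing $c\in K^*$ with $c^{1-\sigma}=\lambda^{-1}$ gives $L_y(cx)=0$, contradicting the APN property.

Now fix integers $i,j\geq1$ and $h$ with
\begin{equation}\label{eq:ij}
i=jk-hm,\qquad\gcd(j,h)=1,\qquad ij<m,
\end{equation}
and put $\tau=2^i$. Let $Y$ be the variety of paths $(z_n)_{n\in\mathbb Z}$ with $z_{n+j}=z_n^\tau$, in the coordinates $z_0,\dots,z_{j-1}$. It is defined over $K$. Given $y_0,\dots,y_{j-1}$, the condition on $x_0$ is $x_0^\tau=gx_0$ for a projective map $g$ with $gy_0=y_0^\tau$. By Lang's theorem this equation has $\tau^2+\tau+1$ simple solutions, one of which is $y_0$. Hence $Y$ is finite \'etale of degree $\tau^2+\tau$ over an open subset of $(\PP^2)^j$. In particular, it is smooth of pure dimension $2j$.

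Choose $0\leq j'<j$ and $h'$ with $hj'-h'j=1$, and put $i'=j'k-h'm$. Then $i'j-ij'=m$ and $i'>i$. Define
\[\Xi\colon Y\to Y,\qquad\Xi(z)_n=z_{n-j'}^{2^{i'}}.\]
This preserves $Y$ because $2^{i'}$ acts on $K$ as $\sigma^{j'}$. In coordinates, $\Xi$ has the form required in (E3), and $\Xi^j$ is the $q$-Frobenius map. A fixed point of $\Xi$ would be $K$-rational, with $z_{n+j}=z_n^{\sigma^j}$ and $z_{n+j'}=z_n^{\sigma^{j'}}$. Since $\gcd(j,j')=1$, this gives $z_1=z_0^\sigma$, which we have just excluded. So $\Xi$ has no fixed point.

Let $Y'\subseteq Y$ be open, defined over $K$ and $\Xi$-stable, and suppose that $\Xi$ preserves one of its geometric components. On each such component $\Xi$ has degree $q^2$, so its trace on $H_c^{4j}(Y')$ is at least $q^2$. Its other eigenvalues are $j$-th roots of Frobenius eigenvalues of weight less than $4j$. By (E3),
\begin{equation}\label{eq:trace}
1\leq\sum_{w<4j}b_w(Y')\,q^{-(4j-w)/(2j)}.
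\end{equation}
We will contradict this inequality.

\subsection{A Stable Component}
\begin{lemma}\label{lem:stable}
Some geometric component of $Y$ is preserved by $\Xi$.
\end{lemma}
\begin{proof}
We distinguish whether $B(y,x)=0$ has a solution with nonzero $x,y\in K^3$.

\paragraph{Case with zero divisors.}
Let $\Omega$ be the field of Hahn series $\sum c_\gamma t^\gamma$ with coefficients in $K$ and real exponents. It is complete for its valuation $\nu$, and $K$ is algebraically closed in it. Put $\rho=2^{i/j}>1$ and extend $\sigma$ to the automorphism $\sum c_\gamma t^\gamma\mapsto\sum c_\gamma^\sigma t^{\rho\gamma}$, whose $j$-th power is $x\mapsto x^\tau$. It suffices to find $z\in S(\Omega)$ such that $(z,z^\sigma)$ is a step at time $0$. Indeed, $(z^{\sigma^n})_n$ is then a point of $Y(\Omega)$, on which $\Xi$ acts as the $K$-automorphism $\sigma^{-j'}2^{i'}$ of $\Omega$. The unique $K$-component of $Y$ through this point is thus $\Xi$-stable, and it is geometrically irreducible because its field of constants embeds in $\Omega$.

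By Lemma~\ref{lem:rank}(c), there is $b\in K^3$ such that $N(b^\sigma)$ has rank $2$. Let $a_0$ be a kernel vector and $w$ a cokernel vector. By $(*)$, $a_0$ and $b$ are independent. So the linear form $f=w\cdot B(a_0^\sigma,\cdot)$ is nonzero, as otherwise $A(w)$ would have rank $\leq1$. Since $q>7$, there is $b'\in K^3$ with $f(b')P_M(b')P_N(b'^\sigma)\neq0$. For some $\kappa\in K^*$, put $y=b+\kappa tb'$. Then $M=M(y)$ and $N=N(y^\sigma)$ are invertible over $\Omega$, and $\nu(Na_0)\geq\rho$. We look for $\lambda\in\Omega$ and $x$ with $\nu(x-a_0)>0$ and $Nx=\lambda Mx^\sigma$.

If $f(b)\neq0$, write $x=a_0+\xi$ with $\xi$ in a fixed complement of $a_0$. The linear map $\mathcal L(\xi,\lambda)=N\xi+\lambda Ma_0^\sigma$ is invertible over the valuation ring. So $(\xi,\lambda)\mapsto\mathcal L^{-1}(Na_0+\lambda M\xi^\sigma)$ is a contraction of the ball $\nu\geq\rho$, and its fixed point is a solution.

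If $f(b)=0$, choose $a_1\in K^3$ with $N(b^\sigma)a_1=M(b)a_0^\sigma$. The vectors $a_0,a_1,b$ are independent, since otherwise $L_b$ would map $\langle a_0,b\rangle$ into $KF(b)$. Moreover $f_1=w\cdot M(b)a_1^\sigma\neq0$, since otherwise the image of $L_b$ would lie in $w^\perp$. Hence
\[v_0=Ma_0^\sigma,\qquad v_1=Ma_1^\sigma,\qquad v_2=My^\sigma=Ny\]
is a basis over the valuation ring. Write $Na_0=\sum\alpha_nv_n$ and $Na_1=\sum\beta_nv_n$. Then $\nu(\alpha_n)\geq\rho$, and $\beta_0-1,\beta_1,\beta_2$ have valuation at least $1$. Pair the expansion of $Na_1$ with $w$. Since $w\cdot Na_1$ and $w\cdot v_2$ are $O(t^\rho)$, while $w\cdot v_0=\kappa tf(b')$ and $w\cdot v_1=f_1+O(t)$, we get $\nu(\beta_1)=1$. Also $\alpha_1=c\kappa^\sigma t^\rho+O(t^{\rho+1})$ with $c\in K$ independent of $\kappa$. If $c\neq0$, we choose $\kappa$ so that $c\kappa^\sigma=1$. For $x=a_0+\xi a_1+\eta y$, the equation becomes
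\[\lambda=\alpha_0+\beta_0\xi,\qquad\alpha_1+\beta_1\xi=(\alpha_0+\beta_0\xi)\xi^\sigma,\qquad\eta=\alpha_2+\beta_2\xi+\lambda\eta^\sigma.\]
Once the second equation has a solution with $\nu(\xi)>0$, the third is solved by iteration. There are two possibilities.
\begin{itemize}
\item If $\nu(\alpha_1)>1+1/\rho$, put $\delta=\min(\nu(\alpha_1)-1,\rho)$, so that $\rho\delta>1$. The map $\xi\mapsto\beta_1^{-1}(\alpha_1+(\alpha_0+\beta_0\xi)\xi^\sigma)$ preserves the ball $\nu\geq\delta$ and raises the valuation of differences by at least $\rho\delta-1$. So it has a fixed point.
\item Otherwise $c\neq0$ and $\rho^2\leq\rho+1$. The inequality is strict, because no power of the golden ratio is an integer. Substituting $\xi=t^{\rho/(\rho+1)}\zeta$ gives $\zeta\zeta^\sigma=1+e_0+e_1\zeta+e_2\zeta^\sigma$ with $e=\min\nu(e_n)>0$. The map $\zeta\mapsto(1+e_0+e_1\zeta+e_2\zeta^\sigma)/\zeta^\sigma$ is a contraction of the ball $\nu(\zeta-1)\geq e$, so there is a solution.
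\end{itemize}

\paragraph{Case without zero divisors.}
We find a component of degree at least $\tau^2$ over the space of the $y_n$. As $2\tau^2>\tau^2+\tau$, it is unique and hence $\Xi$-stable. Condition~\eqref{eq:step} is symmetric in $x$ and $y$. So it suffices to find a component that dominates the space of the $x_n$ with degree at least $\tau^2$.

The cubic $P_M=0$ has no $K$-point, so it consists of three distinct conjugate lines. Let $H$ be one of them, also viewed as a plane in $\Kb^3$. By Lemma~\ref{lem:rank}(a), $M$ and $N$ have rank at least $2$ everywhere. On $H$, the adjugate of $M(x)$ therefore factors as $p(x)w'(x)^\top$ with degrees adding up to $2$. A constant $p$ would give $\mathrm{rank}\,N(p)\leq1$, and a constant $w'$ would give $\mathrm{rank}\,A(w')\leq1$. So $p$ and $w'$ are linear and injective on $H$. Put $H'=p(H)$. Likewise, $N(y)$ has a cokernel vector $w(y)$ that is linear and injective on $H'$, and its kernel vector is $p^{-1}(y)$. In particular $H'$ determines $H$. The map $B(p(\cdot),\cdot)$ is alternating and nonzero on $H$. Hence $B(H',H)$ spans a one-dimensional space $W$, and $w(H')=w'(H)=W^\perp$. We claim that for planes $G',G\subset\Kb^3$,
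\begin{equation}\label{eq:block}
B(G',G)\subseteq W\quad\Longrightarrow\quad G'=H'.
\end{equation}
Indeed, for $y\in H'$ the form $A(w(y))$ has rank $2$ and vanishes on $G'\times G$. So $G'$ contains its left kernel, which is spanned by $y$.

For each $n$, choose such a line $H_n$ for $B_n$, with $H_{n+j}=H_n^\tau$, and let $H_n'$ be its partner. If $j\geq2$, we can arrange that $H_{n+1}\neq H_n'$ for all $n$: when $H_1,\dots,H_{j-1}$ are chosen in turn, at most two of the three lines are forbidden.

\emph{Suppose first that $H_{n+1}\neq H_n'$ for all $n$.} In standard affine charts, consider the equations
\begin{equation}\label{eq:lambda}
B_n(y_{n+1},x_n)=\lambda_nB_n(x_{n+1},y_n)\quad(0\leq n<j),\qquad y_j=y_0^\tau,\quad x_j=x_0^\tau.
\end{equation}
They have solutions with $\lambda_n=0$, $y_{n+1}\in H_n'$ and $x_n=\ker N_n(y_{n+1})$. At such a solution put
\[c_n=w(y_{n+1})\cdot B_n(x_{n+1},y_n),\qquad c_n'=w'(x_n)\cdot B_n(x_{n+1},y_n),\]
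where $w,w'$ refer to $B_n$ and $H_n$. These are trilinear forms in $(y_n,y_{n+1},y_{n+2})$, and they are nonzero by~\eqref{eq:block}. They remain nonzero under the substitution $y_{n+j}=y_n^\tau$, which keeps their monomials distinct. Fix a solution $\mathfrak p$ at which all $c_n$ and $c'_n$ are nonzero.

Since $c_n\neq0$, the Jacobian matrix of~\eqref{eq:lambda} with respect to the $(x_n,\lambda_n)$ is invertible at $\mathfrak p$. So~\eqref{eq:lambda} is smooth there, with the $y_n$ as local coordinates. The point $\mathfrak p$ does not satisfy $x_n=y_n$ for all $n$, so the component through $\mathfrak p$ is birational to a component of $Y$. Since $c_n'\neq0$, the point $\mathfrak p$ is isolated in its fiber over the $x_n$: pairing~\eqref{eq:lambda} with $w'(x_n)$ gives $\lambda_n=0$, and then $y_{n+1}=\ker M_n(x_n)$.

Let $\mathfrak m$ be the maximal ideal at $\mathfrak p$. The vector $y_j$ is constant modulo $\mathfrak m^\tau$. As $c_{j-1}\neq0$, the last equation shows that both coordinates of $x_{j-1}$ are constant modulo $\mathfrak m^\tau$. So the fiber has length at least $\tau^2$ at $\mathfrak p$. A quasi-finite map between smooth varieties of the same dimension is flat, so the degree over the $x_n$ is at least $\tau^2$.

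\emph{It remains to treat $j=1$ and $H'=H^\tau$.} Fix a vector $e\notin H$. In~\eqref{eq:lambda}, substitute
\[y=\bar y+\epsilon e,\qquad x=\bar x+\epsilon^\tau\xi e,\qquad\lambda=\epsilon^{\tau-1}\eta,\]
where $\bar x,\bar y$ lie in affine charts of the line $H$. Modulo $W$, the equation is divisible by $\epsilon^\tau$. After this division, the system at $\epsilon=0$ is
\[B(\bar y^\tau,\bar x)=0,\qquad\alpha(\bar x)=\xi\beta(\bar y^\tau)+\eta\beta(\bar x^\tau).\]
Here $\alpha=B(e^\tau,\cdot)\colon H\to\Kb^3/W$ and $\beta=B(\cdot,e)\colon H'\to\Kb^3/W$ are isomorphisms, since $M$ and $N$ never have rank $\leq1$. The first equation makes $\bar x$ a M\"obius function of $\bar y^\tau$. For general $\bar y$, we thus have $\bar x\neq\bar y$, and $\alpha(\bar x)$ is not parallel to $\beta(\bar x^\tau)$. So the second equation has a unique solution, with $\xi\neq0$, and the Jacobian matrix in $(\bar x,\xi,\eta)$ is invertible. We obtain a smooth surface with local coordinates $(\epsilon,\bar y)$, birational to a component of $Y$. Its fiber over the $x$-plane is given by $\epsilon^\tau=0$ and $\bar x=\text{const}$, and has length $\tau^2$. We conclude as before.
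\end{proof}

\subsection{Paths with Three Steps}
\begin{lemma}\label{lem:mix}
The map sending a path $(z_0,z_1,z_2,z_3)$ to $(z_0,z_3)\in S\times S$ is dominant and generically smooth, and its generic fiber is a geometrically irreducible surface.
\end{lemma}
\begin{proof}
We first find $e,p\in\PP^2(\Kb)$ with $B_1(p,e)=0$ such that $M_1(e)$ has rank $2$, and $N_0(e)$ and $M_2(p)$ have rank at least $2$. Take $e$ general on a component of the curve $\det M_1=0$, and let $p=\ker M_1(e)$. By Lemma~\ref{lem:rank}(a), only the condition on $M_2(p)$ can fail, and only if $p$ is constant on the component. In that case $N_1(p)$ has rank $\leq1$. So $p=a^{\sigma^2}$ with $a\in\PP^2(K)$ and $\mathrm{rank}\,N(a^\sigma)\leq1$. Then $M(a)$, and hence $M_2(p)$, has rank at least $2$.

For general $z_0=(y_0,x_0)$ and $z_3=(y_3,x_3)$, put
\[y_1=e,\qquad x_1=M_0(y_0)^{-1}N_0(e)x_0,\qquad x_2=p,\qquad y_2=N_2(x_3)^{-1}M_2(p)y_3.\]
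This satisfies~\eqref{eq:step} for $n=0,1,2$. The map $z_0\mapsto x_1$ is dominant. This is clear if $N_0(e)$ is invertible. Otherwise let $w_0$ be its cokernel vector. Since $A_0(w_0)$ has rank at least $2$, the line $\{y_0\mid w_0\cdot B_0(x_1,y_0)=0\}$ moves with $x_1$. For general $x_1$ it therefore contains a point with $M_0(y_0)$ invertible, and we can solve for $x_0$. In the same way, $z_3\mapsto y_2$ is dominant. Hence, for general $(z_0,z_3)$, the matrix $M_2(y_2)$ is invertible and $w\cdot B_1(y_2,x_1)\neq0$, where $w$ is the cokernel vector of $M_1(e)$.

Near this point, write the middle condition as $B_1(x_2,y_1)=\lambda B_1(y_2,x_1)$. At the point we have $\lambda=0$, so the derivatives of this equation in $x_1$ and $y_2$ vanish, while its derivative in $(x_2,\lambda)$ is invertible. Thus the Jacobian matrix of the three conditions is block triangular and invertible with respect to each of the two sets of variables
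\[(x_1;\ x_2,\lambda;\ x_3)\qquad\text{and}\qquad(x_1;\ x_2,\lambda;\ y_2).\]
By the first, $x_0,y_0,\dots,y_3$ are local coordinates, so the point lies only on the closure of the space of paths. By the second, the map to $(z_0,z_3)$ is smooth there. So the generic fiber of this closure is irreducible, of dimension $10-8=2$, and has a smooth rational point. It is therefore geometrically irreducible.
\end{proof}

By Galois conjugation, the lemma holds at every starting time. We call a path \emph{good} if, on any four consecutive terms, the map of Lemma~\ref{lem:mix} is smooth. This is a dense open condition on finite paths, given by Jacobian minors of bounded degree. The good elements of $Y$ form a $\Xi$-stable open subset $Y^\circ$ defined over $K$.

Raising to the power $\tau$ can be expressed by $i$ squarings. So by (E2) there is an absolute constant $C\geq2$ such that $b(Y)$ and $b(Y^\circ)$ are at most $C^{i+j}$, and such that $b\leq C^s$ for the space of good paths with $s\geq1$ terms. The next lemma removes the dependence on $i$ in high weights.

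\begin{lemma}\label{lem:weights}
Let $r=\lfloor j/5\rfloor\geq3$. Then $Y^\circ$ is nonempty and geometrically irreducible, and
\[\sum_{w>4j-r+1}b_w(Y^\circ)\leq2^rC^j.\]
\end{lemma}
\begin{proof}
Divide $0,\dots,j-1$ into consecutive intervals $I_1,J_1,\dots,I_r,J_r$ with $|I_a|\geq3$ and $|J_a|=2$. Four consecutive indices, taken modulo $j$, meet at most one gap $J_a$. Let $T_a$ be the space of good paths on $I_a$ and let $T=\prod T_a$. Then $\dim T=2j-2r$.

Let $\pi_a\colon X_a\to T_a\times T_{a+1}$ parametrize the ways of filling the gap $J_a$ so that the joined path is good. For $a=r$, we put $T_{r+1}=T_1$, and the path following $J_r$ is the $\tau$-th power of the one on $I_1$. By Lemma~\ref{lem:mix}, $\pi_a$ is smooth of relative dimension $2$, with geometrically irreducible fibers over a dense open set $O_a$ defined over $K$.

For $E\subseteq\{1,\dots,r\}$, let $Y_E$ be the fiber product over $T$ of the pullbacks of the $X_a$, $a\in E$. For the full set, $Y_E=Y^\circ$. For any other $E$, some gap is left unfilled. We replace the coordinates $z_n$ that precede this gap by $z_{n+j}=z_n^\tau$. This is a universal homeomorphism over $K$ from $Y_E$ to a product of spaces of good paths with at most $j$ terms in total, so it does not change the cohomology. Hence $Y_E$ is geometrically irreducible of dimension $2j-2(r-|E|)$, and $b(Y_E)\leq C^j$.

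Let $\mathcal K_a$ be the pullback of $R\pi_{a!}\Ql$ to $T$, and let $\mathcal R_a$ be the cone of the trace map $\mathcal K_a\to\Ql(-2)[-4]$. By (E1), the cohomology sheaves of $\mathcal R_a$ are mixed of weights $\leq4$. Over $O_a$ they have weights $\leq3$, because there the trace map is an isomorphism in degree $4$.

Put $\mathcal R=\bigotimes_a\mathcal R_a$, and stratify $T$ by the set $E$ of indices $a$ with $(t_a,t_{a+1})\notin O_a$. Among the pairs $\{a,a+1\}$ with $a\in E$, at least $\lfloor|E|/2\rfloor$ are pairwise disjoint. So the stratum has dimension at most $\dim T-\lfloor|E|/2\rfloor$. On it, the cohomology sheaves of $\mathcal R$ have weights $\leq3r+|E|$. By (E1), all weights of $H_c^*(T,\mathcal R)$ are at most
\[2\dim T+3r+1=4j-r+1.\]

On the other hand, $\mathcal R$ is an iterated extension of shifts of the $2^r$ complexes $\bigotimes_{a\in E}\mathcal K_a$, twisted by $\Ql(-2(r-|E|))$. By the K\"unneth formula, their cohomology groups are the $H_c^*(Y_E)$, twisted in the same way. The number of eigenvalues of a given weight is subadditive in distinguished triangles. In weights above $4j-r+1$, where $\mathcal R$ contributes nothing, the term $Y^\circ$ is thus bounded by the sum of the other terms. This is the stated inequality.

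Finally, take Euler characteristics in weight $4j$. This gives $\sum_E(-1)^{|E|}n_E=0$, where $n_E$ is the number of geometric components of $Y_E$. Since $n_E=1$ for every proper subset $E$, the same holds for the full set.
\end{proof}

\subsection{Conclusion of the Proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:gold} and~\ref{lem:rank}(b), it remains to derive a contradiction when $B$ is regular.

\paragraph{The range $m\geq m_0$.}
Fix an integer $J\geq18$ with $C^{1/J}\leq2^{1/68}$, and let $m>J$. By Dirichlet's theorem, there are coprime $j,h$ with $1\leq j\leq J$ such that $i=jk-hm$ satisfies $|i|\leq m/(J+1)$. We have $i\neq0$, since $j<m$ and $\gcd(k,m)=1$. If $i<0$, we replace $F$ by $x\mapsto F(x^{\sigma^{-1}})$. This replaces $k$ by $m-k$ and swaps the arguments of $B$, so it preserves our hypotheses and changes the sign of $i$. We may thus assume~\eqref{eq:ij}, and then $C^{i+j}\leq C^Jq^{1/68}$.

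If $j\leq17$, we apply~\eqref{eq:trace} to $Y$, which is allowed by Lemma~\ref{lem:stable}. This gives
\[1\leq C^{i+j}q^{-1/34}\leq C^Jq^{-1/68}.\]
If $j\geq18$, then $(r-1)/(2j)\geq1/20$. We apply~\eqref{eq:trace} to $Y^\circ$ and use Lemma~\ref{lem:weights} to get
\[1\leq2^rC^jq^{-1/(2j)}+C^{i+j}q^{-(r-1)/(2j)}\leq(2C)^Jq^{-1/(2J)}+C^Jq^{1/68-1/20}.\]
Both inequalities fail once $m$ exceeds a constant depending only on $C$ and $J$.

\paragraph{The range $m\geq9k+18$.}
Take $(i,j)=(k,1)$, so that $\Xi$ is the $q$-Frobenius map. By Lemma~\ref{lem:stable}, $Y$ has a geometrically irreducible component defined over $K$. Let $Z\subset\mathbb A^4$ be its closure in a standard chart that meets it. Then $Z$ is a component of the zero set of two coordinates of $B(y^\sigma,x)\times B(x^\sigma,y)$. So its degree is at most $\delta=4(2^k+1)^2\leq9\cdot4^k$, and $q\geq16\,\delta^{13/3}$. Since $q>6\delta^2$, the estimate of~\cite[Theorem 7.1]{CM} gives
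\[|Z(K)|\geq q^2-\delta^2q^{3/2}-5\delta^{13/3}q\geq\tfrac7{16}q^2.\]
A point of $Z$ outside $Y$ satisfies $P_M(y)P_N(y^\sigma)=0$. The second factor is the $\sigma$-th power of a cubic, so there are at most $6\delta q<\frac7{16}q^2$ such $K$-points. Hence $\Xi$ has a fixed point in $Y$, a contradiction.
\end{proof}

\begin{corollary}
Let $m\geq\min(m_0,9k+18)$. Then $C_{u,k}$ is not APN for any $u\in K$. If moreover $m$ is odd and $u$ is not a 7-th power, then $\Lin(C_{u,k})=8^{1+\lfloor m/2\rfloor}$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:bounds}, we may assume that $u$ is not a 7-th power. Then $P_M=(1+u^3)x_1x_2x_3$ is nonzero and has nontrivial zeros over $K$. We have shown that, for an APN function, either $B$ is a field multiplication up to linear bijections or $P_M=0$. So $C_{u,k}$ is not APN. For odd $m$ this gives $\Lin(C_{u,k})\geq2^{(3m+3)/2}$, which matches Theorem~\ref{thm:bounds}.
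\end{proof}

\begin{remark}
For $m\geq m_0$, the triprojective APN functions, over all $k$, form exactly $\varphi(m)+\varphi(3m)/2$ CCZ-classes, where $\varphi$ is Euler's function. Indeed, type 2 gives $\varphi(m)$ classes~\cite{MLH}, type 1 gives $\varphi(3m)/2$ classes~\cite{Yos}, and the two types are inequivalent~\cite{GK}. For odd $m$, all these functions are permutations, by~\cite{GK} for type 2.
\end{remark}

\begin{remark}
Some restriction on $m$ is needed in Theorem~\ref{thm:main}. For $m=3$ and $u\notin\F_2$, the function $C_u$ is APN~\cite{BCLP}, but its cubic $P_M$ shows that it is not $K$-equivalent to either type.
\end{remark}

\section{Conclusion and Open Problems}
We extended the bounds of~\cite{BCLP} to all Gold exponents and showed that their bound on the differential uniformity of $C_u$ is attained for all $m\geq9$. We also showed that, in large dimension and for every exponent, the known triprojective APN functions are the only ones.

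Three questions remain open. First, we have not computed $m_0$, and the value given by our proof is large, so the classification is open for finitely many pairs $(m,k)$. Second, for $k>1$ and $u$ not a 7-th power, our results give only $D(C_{u,k})\in\{4,8\}$ for large $m$. Third, we have not shown that the linearity bound is attained for even $m>6$. It would also be interesting to apply the counting method of Section~\ref{sec:class} to functions in more than three variables.

\end{document}
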